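# The tangent Gaussian: a short proof of strict convexity of the normalized log-moment generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Unzueta, Melbourne and Palafox-Castillo proved that if $t\mapsto\Phi^{-1}(\mathbb P(X<t))$ is concave, then $\Lambda(p)=p^{-1}\log\mathbb E e^{pX}$ is convex, and strictly convex unless $X$ is Gaussian. We prove this by writing $\Lambda''(p)$ as the integral of a nonnegative function. The proof uses only standard integration theory, a second-order Taylor expansion and the sign of $(t-a)(t-b)$. For non-Gaussian $X$ it gives the stronger conclusion $\Lambda''>0$.

## 1. Introduction

Let $\Phi$ be the standard normal distribution function. For a real random variable $X$, put

$$
\Lambda(p)=\Lambda_X(p)=\frac1p\log\mathbb E e^{pX}\quad(p\ne0),\qquad \Lambda(0)=\mathbb EX .
$$

A function $h:\mathbb R\to[-\infty,\infty]$ is concave if $\{(t,z)\in\mathbb R^2:z<h(t)\}$ is convex. Constants count as Gaussian variables.

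**Theorem.** *Suppose that $h(t)=\Phi^{-1}(\mathbb P(X<t))$ is concave. Then $\Lambda:\mathbb R\to\mathbb R\cup\{+\infty\}$ is convex. If $X$ is Gaussian, then $\Lambda$ is affine. Otherwise $\Lambda$ is strictly convex on $J=\{\Lambda<\infty\}$, and moreover $\Lambda''>0$ at every interior point of $J$.*

Apart from the last clause, this is the main theorem of Fernández-Unzueta, Melbourne and Palafox-Castillo [6, Theorem 1.1]. No density or moment assumption is made. The mirror statement [6, Theorem 3.1] follows by applying the theorem to $-X$, since $\Lambda_X(p)=-\Lambda_{-X}(-p)$.

By Ehrhard's inequality [4], every convex function of a Gaussian vector satisfies the hypothesis. That inequality is not used in the proof below.

### Previous proofs

There are three earlier approaches.

1. **Interpolation.** Panchenko [9, Corollary 1] proved convexity for $p\ge0$ when $X$ is an even convex function of a real Gaussian variable. He used Gaussian interpolation and correlation inequalities. He asked for an alternative proof, and remarked that it was not clear how to show directly that the second derivative is nonnegative.

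2. **Stochastic control.** Auffinger and Chen [2] used a control representation for $p>0$. Chen [3] proved convexity on all of $\mathbb R$ for convex functions of Gaussian vectors with finite exponential moments. His proof uses the Boué–Dupuis formula, separate arguments for the two signs of $p$, and Lipschitz approximation. It does not address strictness. The recent treatments in [1, Lemma 5.2] and [8, Theorem 2.9] respectively follow and invoke his proof.

3. **Secants and exponential sums.** The proof in [6] is the simplest I know of, and it gives strictness. It compares $X$ with the Gaussian whose $\Lambda$ agrees with $\Lambda_X$ at two points $p_0,p_1$. It then constructs a sum $e^{pt}+c_0e^{p_0t}+c_1e^{p_1t}$ that changes sign where the two distribution functions cross. The existence and the sign pattern of this sum come from two lemmas on zeros of exponential sums, each proved by induction. The point $p=0$ is treated by continuity.

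### What is new

We compare $X$ with the Gaussian $G$ whose $\Lambda$ is *tangent* to $\Lambda_X$ at $p$. For non-Gaussian $X$ this gives the formula

$$
\Lambda''(p)=\frac1{\mathbb Ee^{pX}}\int_{\mathbb R}|t-a|\,|t-b|\,\bigl|\mathbb P(G<t)-\mathbb P(X<t)\bigr|\,e^{pt}\,dt, \tag{1}
$$

where $a,b$ are the points at which the two distribution functions cross.

Only one exponent appears, so there is no exponential sum to construct and there are no zeros to count. Both lemmas of [6] become unnecessary, and no rule of signs or total positivity theorem is cited in their place. One computation covers positive, negative and zero $p$. Formula (1) also supplies the direct proof of $\Lambda''\ge0$ that Panchenko found lacking. To my knowledge, neither (1) nor the pointwise inequality $\Lambda''>0$ has been stated before.

Two ideas are taken from [6] and reproved here: comparing with a Gaussian through Fubini's theorem, and the fact that the two distribution functions cross at most twice. Testing against a polynomial with prescribed signs is classical; see Karlin and Novikoff [7]. At $p=0$, the inequality $\Lambda''(0)\ge0$ is van Zwet's theorem [10] that an increasing convex image of a Gaussian has nonnegative skewness.

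## 2. Proof of the theorem

If $G\sim N(\mu,\sigma^2)$, then $\Lambda_G(q)=\mu+\sigma^2q/2$. This settles the Gaussian case, and shows that every line of nonnegative slope is the $\Lambda$ of a Gaussian. Assume from now on that $X$ is not Gaussian.

Since $h$ is concave and tends to $-\infty$ at $-\infty$, there is $c>0$ such that $\mathbb P(X<t)\le\Phi(ct)$ for all sufficiently negative $t$. Hence $\Lambda$ is finite on $(-\infty,0)$, and $\mathbb EX\in(-\infty,\infty]$ is well defined. By Jensen's inequality $\Lambda$ is nondecreasing, so $J$ is an interval with interior $(-\infty,p_*)$, where $0\le p_*\le\infty$. On this interior $\log\mathbb Ee^{qX}$ is analytic. So is $\Lambda$, because when $p_*>0$ the singularity at $0$ is removable, with value $\mathbb EX$.

**Step 1: the tangent Gaussian.** Fix $p<p_*$. Let $L$ be the tangent line to $\Lambda$ at $p$, and take $G\sim N(\mu,\sigma^2)$, independent of $X$, with $\Lambda_G=L$. Put

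$$
\delta(t)=\mathbb P(G<t)-\mathbb P(X<t).
$$

For every $q\in J$,

$$
\int_{\mathbb R}e^{qt}\delta(t)\,dt=\mathbb E\int_G^Xe^{qt}\,dt=\int_{L(q)}^{\Lambda(q)}e^{qt}\,dt. \tag{2}
$$

The first equality is Fubini's theorem, which applies because $\mathbb E\bigl|\int_G^Xe^{qt}dt\bigr|<\infty$. In the second, both sides equal $(\mathbb Ee^{qX}-\mathbb Ee^{qG})/q$ if $q\neq0$, and $\mathbb EX-\mathbb EG$ if $q=0$.

The left side of (2) is a Laplace transform that converges absolutely near $p$, so it may be differentiated under the integral sign. As $q\to p$, the right side equals

$$
\bigl(\Lambda(q)-L(q)\bigr)\bigl(e^{p\Lambda(p)}+o(1)\bigr)=\tfrac12\Lambda''(p)\,\mathbb Ee^{pX}\,(q-p)^2+o\bigl((q-p)^2\bigr).
$$

Comparing Taylor coefficients at $p$ gives

$$
\int e^{pt}\delta(t)\,dt=\int t\,e^{pt}\delta(t)\,dt=0,\qquad \int t^2e^{pt}\delta(t)\,dt=\Lambda''(p)\,\mathbb Ee^{pX}. \tag{3}
$$

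**Step 2: the sign.** The set $I=\{\delta<0\}$ is an interval. Indeed, if $\sigma>0$ it equals $\{t:h(t)>(t-\mu)/\sigma\}$, and $h$ is concave. If $\sigma=0$ it equals $\{t\le\mu:\mathbb P(X<t)>0\}$. Also, $\delta$ is left-continuous, and it is not identically zero because $X$ is not Gaussian. So $\delta\ne0$ on a set of positive measure.

If $I$ were empty or unbounded, some nonzero affine function $\ell$ would satisfy $\ell\delta\ge0$ everywhere. Then $\int\ell(t)e^{pt}\delta(t)\,dt>0$, contrary to (3). Thus $I$ has finite endpoints $a\le b$, and $(t-a)(t-b)\delta(t)\ge0$ for all $t$. By (3),

$$
\Lambda''(p)\,\mathbb Ee^{pX}=\int_{\mathbb R}(t-a)(t-b)\,\delta(t)\,e^{pt}\,dt>0 .
$$

This proves (1), and shows that $\Lambda''>0$ on $(-\infty,p_*)$.

Finally, suppose $p_*\in J$. Monotonicity gives $\Lambda(p_*)\ge\Lambda(p_*-)$, so for $p<q<p_*$,

$$
\frac{\Lambda(q)-\Lambda(p)}{q-p}<\Lambda'(q)\le\frac{\Lambda(p_*)-\Lambda(q)}{p_*-q}.
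$$

In all cases, then, $\Lambda$ is strictly convex on $J$. It equals $+\infty$ outside this interval, so it is convex on $\mathbb R$. ∎

## 3. Remark: a variant without derivatives

The proof above is complete. If only strict convexity is wanted, one can instead keep the secant of [6] and replace the two lemmas there by a substitution.

Let $X$ be non-Gaussian, let $p_0<p_1$ lie in $J$, and let $L$ be the secant of $\Lambda$ through these points. Define $G$, $\delta$ and $I$ as before. Identity (2) and the first paragraph of Step 2 do not use tangency, so they still hold. Thus $D(q)=\int e^{qt}\delta(t)\,dt$ has the sign of $\Lambda(q)-L(q)$, and it vanishes at $p_0$ and $p_1$.

Since $D(p_0)=0$, the interval $I$ has positive length and is not all of $\mathbb R$. If it were a half-line with endpoint $a$, then $\int e^{q(t-a)}\delta(t)\,dt$ would be strictly monotone in $q$ and could not vanish twice. So $I$ has finite endpoints $a<b$. With $u=e^{q(b-a)}$,

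$$
e^{-qa}D(q)=\int_{\mathbb R}u^{(t-a)/(b-a)}\,\delta(t)\,dt .
$$

The power $u^s$ is strictly concave for $0<s<1$, which corresponds to points $t$ where $\delta(t)<0$. It is strictly convex for $s\notin[0,1]$, which corresponds to points where $\delta(t)\ge0$. The integral is therefore strictly convex in $u$, and hence negative between its two zeros. That is, $\Lambda<L$ on $(p_0,p_1)$.

The device of making every term convex by an affine change of exponents appears, for finite sums, in Feliu and Telek [5].

## References

[1] P. M. Aronow and P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model*, arXiv:2609.09103 (2026).

[2] A. Auffinger and W.-K. Chen, *The Parisi formula has a unique minimizer*, Comm. Math. Phys. 335 (2015), 1429–1444.

[3] W.-K. Chen, *A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses*, arXiv:2311.08351 (2023).

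[4] A. Ehrhard, *Symétrisation dans l'espace de Gauss*, Math. Scand. 53 (1983), 281–301.

[5] E. Feliu and M. L. Telek, *On generalizing Descartes' rule of signs to hypersurfaces*, arXiv:2107.10002 (2021).

[6] M. Fernández-Unzueta, J. Melbourne and G. Palafox-Castillo, *On convex functions of Gaussian variables*, arXiv:2510.06676 (2025).

[7] S. Karlin and A. Novikoff, *Generalized convex inequalities*, Pacific J. Math. 13 (1963), 1251–1279.

[8] Z. Liu and Z. Xie, *Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC*, arXiv:2609.12820 (2026).

[9] D. Panchenko, *A question about the Parisi functional*, Electron. Commun. Probab. 10 (2005), 155–166; arXiv:math/0412463.

[10] W. R. van Zwet, *Convex Transformations of Random Variables*, Mathematical Centre Tracts 7, Amsterdam, 1964.
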